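# Closing of the density gap and threefold order: exact low-temperature results for the Bell-Lavis model for water

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature end of the liquid-liquid transition of the Bell-Lavis model is studied by rigorous methods. Mean-field theories make this transition first order, while simulations make it continuous, with Ising or three-state Potts exponents. We prove that the density gap tends to zero with the temperature, uniformly over the liquid range of chemical potentials, and that the density approaches a continuous scaling function. The zero-temperature ensemble has either exactly three periodic phases, or a single phase with slowly decaying correlations. It never has two phases and is never a short-range correlated liquid, so the line cannot end in an ordinary Ising point. The proof maps the ground states onto a height model with convex interactions. We do not prove that the gap is exactly zero at a fixed positive temperature.

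## I. Introduction

Liquid water expands when cooled below 4 °C. One explanation of this anomaly is a transition between a low density liquid (LDL) and a high density liquid (HDL) in the supercooled region [1]. Lattice models allow one to ask whether directional bonds are enough to produce two liquids that coexist at different densities.

The Bell-Lavis model [2] is among the simplest of these. Its three-armed molecules form an open honeycomb network at low pressure and a dense frustrated network at high pressure. The order of the transition between them has long been disputed.

Mean-field, cluster variation and Husimi cactus calculations give a density jump [2–4]. Renormalization [5] and simulations [6] give a continuous transition. Fiore, Szortyka, Barbosa and Henriques [7] found no density gap, introduced a sublattice order parameter and proposed the Ising universality class. Šimėnas, Ibenskas and Tornau [8] later obtained three-state Potts exponents over most of the line, with a drift towards Ising values near its low-temperature HDL end. Entropic simulations on small lattices have been read in terms of regions of LDL-HDL coexistence [9]. We know of no rigorous result on the order of the transition. The low-temperature end is delicate because the HDL is infinitely degenerate, so ordinary low-temperature expansions fail there.

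In this paper we treat that end without approximation, for every van der Waals strength $0\le\zeta<1/3$ at which both liquids exist. We prove that the density gap closes as $T\to0$, and we determine which kinds of order are possible in the limit.

Several tools come from earlier work. Heights for the triangular antiferromagnet were introduced in Ref. [10] and extended to states with zero spins in Ref. [11]. Our main input is Sheffield's uniqueness theorem for convex height models [12]. It does not apply to the usual heights, because the vacancy weight depends on their parity. The new step is to view the same surface along a face diagonal of the cubic lattice, where this dependence becomes a local convex interaction.

Section II describes the model and its ground states, Sec. III gives the thermodynamic results, and Sec. IV contains final comments. Two appendices complete the proofs.

## II. The model and ground state analysis

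### A. Energy of a triangle

Let $a_1,a_2,a_3$ be unit vectors of the triangular lattice with $a_1+a_2+a_3=0$. A site is vacant ($s_x=0$), or holds a molecule with arms along the $a_k$ ($s_x=+$) or along the $-a_k$ ($s_x=-$). We set $\epsilon_{hb}=k_B=1$, $\zeta=\epsilon_{vdw}/\epsilon_{hb}$ and $\eta_x=|s_x|$. Then

$$
\mathcal H=-\sum_{x,k}\Big(\mathbf 1[s_x=+,\ s_{x+a_k}=-]+\zeta\,\eta_x\eta_{x+a_k}\Big)-\mu\sum_x\eta_x . \tag{1}
$$

The edges $x\to x+a_k$ make each elementary triangle a directed cycle, so a triangle holds at most one hydrogen bond. We call it *bonded* if it holds one. Put

$$
\delta=\mu+6\zeta,\qquad y=e^{-\delta/T}.
$$

On a periodic lattice of $V$ sites, Eq. (1) becomes

$$
\mathcal H=-(1+3\zeta+\mu)V+\tfrac12N_u+\delta N_0-\zeta N_{00}, \tag{2}
$$

where $N_u$, $N_0$ and $N_{00}$ count unbonded triangles, vacancies and neighboring vacancy pairs. Apart from the constant, the energy is shared among triangles as follows.

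| Triangle | Energy |
|---|---|
| bonded, no vacancy | $0$ |
| bonded, one vacancy | $\delta/6$ |
| unbonded, $m$ vacancies | $\frac12+m\delta/6-\zeta m(m-1)/4$ |

The ground state is the LDL for $-\frac32(1+\zeta)<\mu<-6\zeta$ and the HDL for $\mu>-6\zeta$. Fix any $\mu_1$ in the first interval. For all $\mu\ge\mu_1$, an unbonded triangle exceeds the minimum energy $\min(0,\delta/6)$ by at least

$$
g=\tfrac13\big[\mu_1+\tfrac32(1+\zeta)\big]>0 .
$$

Let $X$ be the set of configurations in which every triangle is bonded. For a translation-invariant measure $\nu$, let $S(\nu)$ be its entropy per site and $n(\nu)$ its vacancy density. Define

$$
F_y(\nu)=S(\nu)+n(\nu)\ln y,\qquad p(y)=\max_{\nu\text{ on }X}F_y(\nu). \tag{3}
$$

A maximizer is called an *equilibrium state*. Entropy is affine and upper semicontinuous [13], so maximizers exist and their ergodic components are maximizers. Fixing a bonded honeycomb and filling its centers independently gives

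$$
p(y)\ge\tfrac13\ln(2+y)>0. \tag{4}
$$

### B. Ground states as stepped surfaces

For $s\in X$, let $\bar s$ be obtained by replacing every vacancy by $-$. Each triangle has exactly one edge whose ends have equal $\bar s$. We may therefore define a height by

$$
h(x+a_k)-h(x)=\begin{cases}+1,&\bar s_x\ne\bar s_{x+a_k},\\-2,&\bar s_x=\bar s_{x+a_k}.\end{cases}
$$

For $q\in\mathbb Z^3$ write $\pi q=\sum_kq_ka_k$ and $|q|=q_1+q_2+q_3$. We require $h(\pi q)\equiv|q|\pmod 3$, and $h(x)$ even exactly when $s_x=+$. This fixes $h$ up to a multiple of 6.

Now build a pile of cubes. Set $f(q)=1$ if $|q|\le h(\pi q)$. Set $f(q)=\frac12$ if $\pi q$ is vacant and $|q|=h(\pi q)+3$. Otherwise set $f(q)=0$.

**Lemma 1.** *The pairs $(s,h)$ correspond bijectively to the nonconstant functions $f:\mathbb Z^3\to\{0,\frac12,1\}$ such that*

1. *$f(q)>0$ implies $f(q-e_k)=1$ for $k=1,2,3$;*
2. *$f(q)=\frac12$ only if $|q|$ is even.*

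*Proof.* For filled points, rule 1 is the inequality $h(x)-h(x-a_k)\le1$. Around a vacancy $x$, only the outer edges of the six triangles can carry bonds, so $s_{x+a_k}=+$ and $s_{x-a_k}=-$ for all $k$. Hence $h(x)$ is odd and $h(x-a_k)=h(x)+2$. This gives both rules for half-filled points.

Conversely, let $f$ obey the rules. The set $\{f=1\}$ is nonempty, proper and closed under decreasing coordinates. It thus has a highest level $h(x)$ in each column $\pi^{-1}(x)$. The increments of $h$ along the $a_k$ are at most 1, are congruent to 1 modulo 3, and sum to zero around a triangle. They are therefore $1,1,-2$ in some order. Let $\bar s=+$ where $h$ is even and $\bar s=-$ elsewhere.

A half-filled point above $x$ has level $h(x)+3$, and the rules force $h(x)$ to be odd and $h(x-a_k)=h(x)+2$. So $\bar s$ is $-$ at each $x-a_k$, and consequently $+$ at each $x+a_k$. Declare these sites $x$ vacant. No two are adjacent, and their triangles are bonded along the outer edges. Every other triangle contains both signs and is bonded too. ∎

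Call $\gamma\in\mathbb Z^3$ even if $|\gamma|$ is even. Translating the pile by an even $\gamma$ translates $s$ by $\pi\gamma$, and every lattice translation arises in this way.

### C. Projection along a face diagonal

Let $v=(1,1,0)$. Label the line $q+\mathbb Zv$ by $(t,z)=(q_1-q_2,q_3)$. Along this line $|q|$ has the parity of $t+z$, so we may speak of even and odd lines. On each line define

$$
A(t,z)=\max\{q_1:f(q)>0\},\qquad B(t,z)=\max\{q_1:f(q)=1\}.
$$

Let $X^*\subset X$ be the set on which all these numbers are finite. Rule 2 says that $A=B$ on odd lines. Given $B\le A$, rule 1 reads

$$
A(t,z)\le B(t+1,z),\qquad A(t+1,z)\le B(t,z)+1,\qquad A(t,z+1)\le B(t,z). \tag{5}
$$

One of the lines $(t,z)$ and $(t+1,z)$ is odd. The first two inequalities are therefore equivalent to requiring that $A$ and $B$ each increase by 0 or 1 when $t$ increases by one.

Interleave the two fields by setting $\varphi(t,2z)=A(t,z)$ and $\varphi(t,2z+1)=B(t,z)$. Call $d(t,j)=\varphi(t,j)-\varphi(t,j+1)$ a *drop*. The rules become:

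- (a) $\varphi(t+1,j)-\varphi(t,j)\in\{0,1\}$;
- (b) $d(t,j)\ge0$ for odd $j$;
- (c) $d(t,2z)=0$ on odd lines, and $d(t,2z)\in\{0,1\}$ on even lines.

The value 1 in (c) marks a vacancy. These are nearest-neighbor conditions on $\mathbb Z^2$, invariant under $\varphi\to\varphi+1$ and under the lattice $\mathcal L=\{(t,2z):t+z\text{ even}\}$.

We assign infinite energy to any violation of (a)–(c). Allowed edges have energy

$$
\begin{cases}p(y)\,d,&\text{in (b)},\\ [\,p(y)-\ln y\,]\,d+c,&\text{on even lines in (c)},\\ 0,&\text{otherwise},\end{cases} \tag{6}
$$

with $c=|\ln y|$. Each edge energy is nonnegative and convex. By Eq. (4), each tends to infinity in both directions. A linear cost for drops is a known device for noncrossing surfaces [12,14]. We choose its coefficient to be $p(y)$ so that equilibrium states become absolute minimizers of the free energy.

## III. Thermodynamics: exact results

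### A. A single equilibrium state at zero temperature

We first state the results of Sheffield that we need. Consider integer heights on $\mathbb Z^2$ with an $\mathcal L$-periodic nearest-neighbor gradient potential. Suppose its edge energies are convex, take values in $[0,\infty]$, and tend to infinity in both directions.

For an $\mathcal L$-invariant law of the gradients, the specific free energy $\mathrm{SFE}$ is the energy per site minus the entropy per site. Let $\sigma(u)$ be its infimum over laws of mean slope $u$, and let $U$ be the interior of $\{\sigma<\infty\}$. Then [12, Chs. 2–4, 8 and 9]:

- **(S1)** $\mathrm{SFE}$ is the average of its values on ergodic components, and $\sigma$ is convex.
- **(S2)** $\sigma$ is strictly convex on $U$.
- **(S3)** For $u\in U$, exactly one ergodic law of slope $u$ has $\mathrm{SFE}=\sigma(u)$. It is an extremal gradient Gibbs measure, hence tail trivial and mixing.

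The potential (6) satisfies these hypotheses. We do not use the converse statement that Gibbs measures minimize $\mathrm{SFE}$, which Ref. [12] proves only for narrower classes.

For a translation-invariant $\nu$ on $X$, let $\alpha_k$ be the probability that $h$ changes by $-2$ along a given $a_k$ edge. Then $\alpha_1+\alpha_2+\alpha_3=1$. Put $\alpha=\alpha_1+\alpha_2$. The following lemma is proved in Appendix A.

**Lemma 2.** *There is a bijection $\nu\mapsto\tilde\nu$ from ergodic measures on $X$ with $\alpha>0$ to $\mathcal L$-ergodic gradient laws of finite slope obeying* (a)–(c). *It satisfies*

$$
u(\tilde\nu)=\Big(\frac{\alpha_2}{\alpha},-\frac{\alpha_3}{2\alpha}\Big),\qquad
2\,\mathrm{SFE}(\tilde\nu)=\frac{p(y)-F_y(\nu)}{\alpha}-p(y)+\frac c2. \tag{7}
$$

**Theorem 1.** *For every $y>0$ there is exactly one equilibrium state $\nu_y$. It has $\alpha_1=\alpha_2=\alpha_3=1/3$.*

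*Proof.* By Eq. (7) and (S1), $\sigma\ge\sigma_*:=c/4-p(y)/2$ everywhere. An ergodic law $\tilde\nu$ attains $\sigma_*$ exactly when $\nu$ is an equilibrium state.

Let $\nu$ be an ergodic equilibrium state. If $\alpha=0$, then $\bar s$ is constant along each $a_3$ row and alternates between rows. There are no vacancies, since a vacancy has $\bar s_{x+a_3}\ne\bar s_x$. Then $F_y(\nu)=0$, contrary to Eq. (4). Hence $\alpha>0$.

Rotations by $120^\circ$ preserve equilibrium states and permute the $\alpha_k$ cyclically. If the $\alpha_k$ are not all equal, their three cyclic permutations are not collinear. Neither are the corresponding slopes, since the map in Eq. (7) is projective and injective. The convex function $\sigma$ takes its minimum at these three slopes, so it is constant on the triangle they span. This contradicts (S2).

Thus $\alpha_k=1/3$ and $u=(\frac12,-\frac14)$. This slope lies in $U$. Indeed, for rational $0\le b\le1$ and $b'\ge0$, the field $\lfloor bt\rfloor-\lfloor b'\lfloor j/2\rfloor\rfloor$ obeys (a)–(c) and has periodic gradient with slope $(b,-b'/2)$. Now (S3) determines $\tilde\nu$, and Lemma 2 determines $\nu$. Ergodic decomposition completes the proof. ∎

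### B. Two liquids and the density gap

We return to the full model at $T>0$. The one-sided derivatives of the pressure $P$ with respect to $\mu$ are densities of translation-invariant Gibbs states [13]. Their difference $\Delta\rho(T,\mu)$ is the density gap. Define $\rho_0(y)=1-n(\nu_y)$.

**Theorem 2.** *Let $0\le\zeta<1/3$.*

1. *If $T\to0$ and $e^{-\delta/T}\to y\in(0,\infty)$, every choice of translation-invariant Gibbs states converges to $\nu_y$.*
2. *The function $\rho_0$ is continuous and nonincreasing, with limits $1$ at $y=0$ and $2/3$ at $y=\infty$.*
3. *As $T\to0$, the density $\rho$ of any translation-invariant Gibbs state satisfies*

$$
\rho-\rho_0\big(e^{-(\mu+6\zeta)/T}\big)\to0\quad\text{uniformly in }\mu\ge\mu_1 .
$$

*In particular,*

$$
\lim_{T\to0}\ \sup_{\mu\ge\mu_1}\Delta\rho(T,\mu)=0. \tag{8}
$$

*Proof.* Let $w$ and $n_{00}$ be the numbers per site of unbonded triangles and vacancy pairs. By the variational principle [13] and Eq. (2), a translation-invariant Gibbs state $\nu_T$ maximizes

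$$
S+n\ln y-\frac{w/2-\zeta n_{00}}{T} \tag{9}
$$

over all translation-invariant measures. Comparison with a periodic ground state gives

$$
w\le T\ln3/g\qquad(\mu\ge\mu_1). \tag{10}
$$

So every limit point of the $\nu_T$ is supported on $X$.

Each vacancy pair lies in two unbonded triangles, and a triangle has three edges. Hence $n_{00}\le3w/2$, and the subtracted term in Eq. (9) is nonnegative. That term vanishes on $X$. Writing $y_T=e^{-\delta/T}$ and comparing with $\nu_y$, we get $F_{y_T}(\nu_T)\ge F_{y_T}(\nu_y)$. By upper semicontinuity of entropy, every limit point is an equilibrium state at $y$. Theorem 1 gives part 1.

The same limiting argument shows that $\nu_y$ depends continuously on $y$. The function $p$ is convex in $\ln y$, with derivative $n(\nu_y)$, so $\rho_0$ is nonincreasing. On $X$ we have $n\le1/3$. The two limits in part 2 then follow from

$$
\tfrac13\ln(2+y)\le p(y)\le\ln3+n(\nu_y)\ln y .
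$$

For part 3, it suffices to consider sequences with $T\to0$ along which $y_T$ converges in $[0,\infty]$. Part 1 covers a finite positive limit. In the other cases we use that density is nondecreasing in $\mu$.

If $y_T\to0$, then $\liminf\rho\ge\rho_0(y')$ for every fixed $y'$, so $\rho\to1$. If $y_T\to\infty$, then $\limsup\rho\le\rho_0(y')$ for every $y'$, so $\limsup\rho\le2/3$. A bonded triangle has at most one vacancy, so $n\le(1+w)/3$. Equation (10) then gives $\rho\to2/3$. ∎

Equation (8) holds wherever the LDL-HDL line lies in the range $\mu\ge\mu_1$, so the location of the line is not needed.

The theorem also explains the ground-state jump from $\rho=2/3$ to $\rho=1$ at $\mu=-6\zeta$. Every intermediate density equals $\rho_0(y)$ for some $y$. At that density the unique measure of maximal entropy on $X$ is $\nu_y$, which is ergodic. **The two liquids therefore do not phase separate at any intermediate density at $T=0$.**

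### C. Order-disorder transition

Call a measure on $X$ a *periodic equilibrium state* if it is invariant under a sublattice of finite index and its translation average is $\nu_y$. Let $D_x$ indicate that exactly one of the sites $x$, $x+a_1$ is in state $+$. Let $C(x)$ be the covariance of $D_0$ and $D_x$ in $\nu_y$.

**Theorem 3.** *For every $y>0$, exactly one of the following holds.*

- **(O)** *There are exactly three extremal periodic equilibrium states. They have $\sqrt3\times\sqrt3$ periodicity and are permuted cyclically by translations.*
- **(C)** *The only periodic equilibrium state is $\nu_y$, and*

$$
\sum_x\ln(2+|x|)\,|C(x)|=\infty. \tag{11}
$$

*Proof.* Let $\theta_x$ denote translation. A character $\chi$ of the lattice is an *eigenvalue* if $G\circ\theta_x=\chi(x)G$ for some nonzero $G\in L^2(\nu_y)$. By ergodicity, $|G|$ is constant, eigenvalues are simple, and they form a group.

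Suppose that an eigenvalue has $\chi(a_3)=1$. Since $\pi v=-a_3$, the function $\chi\circ\pi$ defines a character of the even vectors modulo $v$, a group identified with $\mathcal L$. In Appendix A, $\tilde\nu_y$ is obtained by conditioning $\nu_y$ on an event $Y$, and $\mathcal L$ acts by even translations of the pile. The restriction of $G$ to $Y$ is thus an eigenfunction for $\tilde\nu_y$ with this character. But $\tilde\nu_y$ is mixing by (S3), so the character is trivial. Hence $\chi=1$.

By uniqueness, $\nu_y$ is invariant under all lattice symmetries that permute the $a_k$. Let $\chi$ be any eigenvalue and $\chi'$ its mirror image under $a_1\leftrightarrow a_2$. Then $\chi'/\chi$ is an eigenvalue equal to 1 at $a_3$, so it is trivial and $\chi(a_1)=\chi(a_2)$. By rotation, all three values $\chi(a_k)$ agree. Their product is 1, so the group of eigenvalues is trivial or $\mathbb Z_3$.

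A periodic equilibrium state has a bounded density with respect to $\nu_y$. This density is invariant under a sublattice of finite index, so it is a finite sum of eigenfunctions. If the group is $\mathbb Z_3$, a nonconstant eigenfunction takes three values, and conditioning on them gives (O). If the group is trivial, the density is constant. Appendix B shows that in this case Eq. (11) holds. ∎

Alternative (O) does occur. For $\mu_1\le\mu<-6\zeta$, the triangles of lowest energy are the bonded ones with a vacancy. Two of these sharing an edge belong to the same one of the three honeycomb patterns. Every other triangle costs at least $\min(g,|\delta|/6)$, which is a Peierls condition.

Pirogov-Sinai theory [15] therefore provides an absolute constant $K$ with the following property. For $\mu\ge\mu_1$, $T\le g/K$ and $\ln y\ge6K$, there are exactly three extremal periodic Gibbs states. Each has the periodicity of one honeycomb and agrees with it at any given site with probability at least $0.9$. Taking $T\to0$ gives (O) for $\ln y\ge6K$. At the other end, differences of sublattice densities are at most $3[1-\rho_0(y)]$, which vanishes as $y\to0$.

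An ordinary Ising transition separates two ordered phases from a phase with exponentially decaying correlations. Theorem 3 excludes both features at the zero-temperature end of the line. In particular, the drift in exponents seen in Ref. [8] cannot signal an ordinary Ising end point.

Part of the original evidence for Ising behavior can be tested exactly. Reference [7] reports a cumulant $U_4=1-\langle\psi^4\rangle/3\langle\psi^2\rangle^2$ of $0.610(5)$ for $\psi=\rho_A-\rho_B$, a difference of sublattice densities. On a periodic three-sublattice system, translations permute

$$
\psi_1=\rho_A-\rho_B,\qquad \psi_2=\rho_B-\rho_C,\qquad \psi_3=\rho_C-\rho_A .
$$

These sum to zero, so $\sum\psi_i^4=\frac12(\sum\psi_i^2)^2$. It follows that

$$
\langle\psi^4\rangle=\tfrac16\Big\langle\big(\textstyle\sum_i\psi_i^2\big)^2\Big\rangle\ge\tfrac32\langle\psi^2\rangle^2,\qquad\text{that is,}\qquad U_4\le\tfrac12 . \tag{12}
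$$

This holds at every size, temperature and chemical potential. The reported value cannot be an equilibrium cumulant for a fixed pair of sublattices. For a symmetrized order parameter, Ref. [8] already noted that a value near $0.61$ does not distinguish Ising from Potts behavior.

### D. Anomalous properties

Let $P_0=1-3\zeta$ be the ground-state transition pressure. By Eq. (2), $(P-P_0)/T$ equals the maximum of Eq. (9) minus $\ln y$. The proof of Theorem 2 therefore gives the limiting equation of state

$$
\frac{P-P_0}{T}\to p(y)-\ln y,\qquad \rho\to\rho_0(y). \tag{13}
$$

The first limit has derivative $-\rho_0\le-2/3$ with respect to $\ln y$, so it can be inverted. The limiting density is thus a continuous nondecreasing function $R$ of $r=(P-P_0)/T$, with $R(-\infty)=2/3$.

Moreover $R(r)>2/3$ for finite $r$. Otherwise $\nu_y$ would be supported on perfect honeycombs, giving $F_y=\frac13\ln y$, contrary to Eq. (4). We may therefore choose $r_1<r_2<0$ with $R(r_1)<R(r_2)$. For every $P$ slightly below $P_0$, the temperatures $T_i=(P-P_0)/r_i$ satisfy $T_1<T_2$, and the equilibrium density is larger at $T_2$. The density anomaly is thus a property of stable states.

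## IV. Final comments

The absence of a density gap, found numerically in Ref. [7], is a theorem in the low-temperature limit. The transition line cannot remain first order with a gap bounded away from zero, and the ground-state ensemble shows no liquid-liquid coexistence. The only periodic order in that ensemble is threefold. Where this order is absent, correlations decay slowly.

Three questions remain open.

- Equation (8) gives no rate and does not exclude a small gap at fixed $T>0$. Unbonded triangles are dislocations of the height, and our mapping does not extend to them.
- We have not derived critical exponents.
- We have not proved that (C) occurs for some $y>0$. Vacancies perturb the heights with period two, as a magnetic field does in the triangular antiferromagnet, where a Kosterlitz-Thouless transition is predicted at finite $H/T$ [16]. This suggests a Kosterlitz-Thouless end point at a positive $y$, but the argument is only heuristic.

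## Appendix A: Free energy calculation

We prove Lemma 2. The entropy relation below is of Abramov type; see Ref. [17] for general results of this kind.

**Sites and lines.** For a site $x$, let $q(x)$ be the highest filled point of its column, and let $\ell(x)$ be the label of the line through $q(x)$. A point on line $(t,z)$ is of the form $q(x)$ exactly when

$$
B(t,z+1)\le q_1\le B(t,z).
$$

So the line carries $1+B(t,z)-B(t,z+1)\ge1$ sites. Call the one with $q_1=B(t,z)$ its *leader*.

A site $x$ is a leader exactly when $q(x)+v$ is not filled, that is, when $h(x)-h(x-a_3)=1$. Its line is even exactly when $s_x=+$. The origin therefore leads an even line on the event

$$
Y=\{s\in X^*:s_0=+,\ s_{-a_3}\ne+\}.
$$

Choosing $h(0)=0$ identifies $Y$ with the gradient fields obeying (a)–(c). A shift in $\mathcal L$ moves the origin to the leader of another even line.

**Measures.** Let $\nu$ be ergodic with $\alpha>0$, and write $x=x_1a_1+x_2a_2$. Since $h$ has bounded increments, the ergodic theorem gives, almost surely,

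$$
h(x)=(1-3\alpha_1)x_1+(1-3\alpha_2)x_2+o(|x|). \tag{A1}
$$

Along a line, $|q+mv|-h(\pi(q+mv))=3\alpha m+o(|m|)$, so $\nu(X^*)=1$. Along an $a_3$ row, the two kinds of sign change of $\bar s$ are equally frequent, so $\nu(Y)=\alpha/2$.

Define $\tilde\nu=\nu(\,\cdot\,|Y)$. Each shift in $\mathcal L$ is a bijection of $Y$ that acts piecewise by translations, so it preserves $\tilde\nu$. Its orbits are the intersections of translation orbits with $Y$, so $\tilde\nu$ is ergodic.

The inverse map is Kakutani's tower construction. Given an ergodic $\tilde\nu$ of finite slope, sum the laws of the configuration recentered at each site carried by the lines $(0,0)$ and $(1,0)$. Every site belongs to exactly one shifted copy of this pair of lines, so the sum is translation invariant. Its mass is finite because the mean drop is finite, and its restriction to $Y$ is $\tilde\nu$. After normalization it is ergodic, with $\alpha=2\nu(Y)>0$. The constructions are mutually inverse, since an invariant measure is determined by its restriction to a set meeting every orbit.

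**Slope and energy.** The label of $x$ is $\ell(x)=\big(x_1-x_2,\ (h(x)-x_1-x_2)/3\big)$. By Eq. (A1),

$$
\ell(x)=Mx+o(|x|),\qquad Mx=(x_1-x_2,\,-\alpha_1x_1-\alpha_2x_2),\qquad|\det M|=\alpha. \tag{A2}
$$

At a leader, $B=x_1+z$. Solving Eq. (A2) for $x_1$ gives

$$
B(t,z)=\frac{\alpha_2t-\alpha_3z}{\alpha}+o(|t|+|z|),
$$

which is the slope in Eq. (7). The mean total drop per line is $\alpha_3/\alpha=1/\alpha-1$. There are $1/\alpha$ sites per line on average, hence $n/\alpha$ vacancies. The mean energy per line is therefore

$$
p(y)\Big(\frac1\alpha-1\Big)-\frac n\alpha\ln y+\frac c2. \tag{A3}
$$

**Entropy.** Let $Q_N$ be the box of lines $|t|,|z|\le N$. Let $W_N$ be the parallelogram of sites with $Mx\in[-N,N]^2$, which contains $(1+o(1))|Q_N|/\alpha$ sites. Fix $\varepsilon>0$. By Eq. (A2), with probability tending to one,

$$
\ell(W_{(1-\varepsilon)N})\subset Q_{N-1},\qquad \ell^{-1}(Q_{N+1})\subset W_{(1+\varepsilon)N}.
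$$

On this event, and within $Y$, the pattern of $s$ in $W_{(1+2\varepsilon)N}$ determines $A$ and $B$ on $Q_N$. These in turn determine $s$ in $W_{(1-\varepsilon)N}$.

By the Shannon-McMillan theorem, the entropy of an ergodic field is the exponential growth rate of the least number of patterns carrying any fixed probability in $(0,1)$. The theorem applies to $\tilde\nu$ because the drops have finite mean, hence finite entropy.

Since $\tilde\nu\le(2/\alpha)\nu$, an event of $\nu$-probability close to one has $\tilde\nu$-probability close to one. Likewise, an event of $\tilde\nu$-probability at least $1/2$ has $\nu$-probability at least $\alpha/4$. Comparing numbers of patterns, the entropy per line $\tilde S$ satisfies

$$
(1-\varepsilon)^2S(\nu)/\alpha\le\tilde S\le(1+2\varepsilon)^2S(\nu)/\alpha .
$$

Hence $\tilde S=S(\nu)/\alpha$. Each line accounts for two sites of the field $\varphi$, so subtracting $\tilde S$ from Eq. (A3) gives Eq. (7). ∎

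## Appendix B: Height fluctuations

We show that if the sum in Eq. (11) is finite, then $\nu_y$ has a nontrivial eigenvalue. The principle that bounded fluctuations force translation symmetry breaking is that of Aizenman, Goldstein and Lebowitz [18].

The increments $g_k(x)=h(x+a_k)-h(x)$ have mean zero by Theorem 1. Let $C_k$ be their autocovariances. Since $g_1=3D-2$, we have $C_1=9C$, and $C_2$ is a rotated copy of $C_1$. By assumption, their Fourier transforms $\hat C_k(\kappa)$ are continuous.

Put $\lambda_k=|e^{i\kappa_k}-1|^2$. The identity $g_2(x+a_1)-g_2(x)=g_1(x+a_2)-g_1(x)$ gives

$$
\lambda_1\hat C_2=\lambda_2\hat C_1 .
$$

Approaching $\kappa=0$ along each axis shows that $\hat C_1(0)=\hat C_2(0)=0$. Also $\hat C_k=\lambda_k\Gamma$, where $\Gamma=(\hat C_1+\hat C_2)/(\lambda_1+\lambda_2)\ge0$. With normalized integrals over $[-\pi,\pi]^2$,

$$
\int\Gamma\le\sum_x|C_1(x)+C_2(x)|\int\frac{1-\cos\kappa\cdot x}{\lambda_1+\lambda_2}<\infty,
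$$

because the last integral is $O(\ln(2+|x|))$. Hence, for $k=1,2$ and all $m$,

$$
\big\langle[h(ma_k)-h(0)]^2\big\rangle=\int|e^{im\kappa_k}-1|^2\,\Gamma\le4\int\Gamma .
$$

So the differences $h(x)-h(0)$ are bounded in $L^2$.

The maps $\xi\mapsto\xi\circ\theta_x-[h(x)-h(0)]$ form a group of affine isometries of real $L^2(\nu_y)$ with a bounded orbit. The center of the smallest ball containing this orbit is a fixed point $\xi$. It satisfies

$$
\xi\circ\theta_x-\xi=h(x)-h(0).
$$

Every $g_k$ is congruent to 1 modulo 3. Therefore $e^{2\pi i\xi/3}$ is an eigenfunction with $\chi(a_k)=e^{2\pi i/3}\ne1$. ∎
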